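# Pricing the Connection: The Optimal Trade-off for Budgeted Connected Dominating Set Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the budgeted connected dominating set problem (BCDS), we look for at most $k$ vertices that induce a connected subgraph and dominate as many vertices as possible. The problem combines maximum coverage with Steiner tree. We determine exactly how the two difficulties combine when the budget must hold on average, that is, when one may alternate between two connected sets. Let $\rho^*$ be the best Lagrangian multiplier preserving ratio for prize-collecting Steiner tree. Unless P = NP, the best fraction of the optimum that can be guaranteed in polynomial time with average size $tk$ is
$$\min\Big\{1-e^{-t},\ \ t\cdot\frac{1-e^{-\rho^*}}{\rho^*}\Big\}.$$
The proof gives lossless reductions in both directions. The algorithm applies to every monotone submodular function that is additive across some fixed distance $h$. For a strict budget, the hardness still holds, and the algorithm gives a $0.18$-approximation for every fixed $h$. Earlier ratios tend to zero as $h$ grows.

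## 1 Introduction

A connected dominating set serves as a routing backbone in a wireless network. Guha and Khuller [7] approximate the smallest one within $\ln\Delta+3$, where $\Delta$ is the maximum degree. To first order this is the set cover threshold [3], so connectivity is essentially free when every vertex must be dominated.

The situation changes when the backbone is limited to $k$ vertices. Without connectivity, the threshold is $1-1/e$ [3]. With connectivity, Khuller, Purohit and Sarpatwar [11] gave the first constant ratio, $\frac1{13}(1-1/e)$, and asked for better constants. Their algorithm labels the vertices greedily and passes the labels to a Steiner tree algorithm. Lamprou et al. [13], Xu et al. [16] and Wang et al. [15] improved the ratio, and [13] showed that $1-1/e$ cannot be exceeded. A large gap remains, and it has not been clear how much of it is due to the Steiner tree subroutine.

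We answer this question for budgets that hold on average. A network that alternates between two backbones pays for their average size and provides their average coverage. In this model, the optimal ratio is an explicit function of the optimal ratio for prize-collecting Steiner tree. Improving either one improves the other.

### 1.1 Other Related Work

Goemans and Williamson [6] gave a Lagrangian multiplier preserving (LMP) $2$-approximation for prize-collecting Steiner tree. Gholami et al. [5] recently obtained $2\sqrt2-1+\epsilon$. Steiner tree itself can be approximated within $1.288$ [14], and no ratio below $96/95$ is possible unless P = NP [2].

For arbitrary submodular profits, connectivity is expensive: the budgeted group Steiner tree problem has nearly logarithmic hardness [8]. Belgi and Nutov [1] give a logarithmic approximation for submodular orienteering. Krause et al. [12] studied profits that are almost additive on distant sets. Xu et al. [16] and Wang et al. [15] studied exact additivity beyond $h$ hops and obtained ratios of order $1/h$.

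### 1.2 Our Contributions

Let $g(\rho)=(1-e^{-\rho})/\rho$, a decreasing function. The other terms below are defined in Section 2.

**Theorem 1.1.** *Assume P $\ne$ NP.*

*(a) For each fixed $t>0$, the supremum of those $\alpha$ for which BCDS has a $(t,\alpha)$-approximation is $\min\{1-e^{-t},\,t\,g(\rho^*)\}$.*

*(b) The supremum of the ratios achievable for the densest connected neighborhood problem is $g(\rho^*)$.*

*For every fixed $h\ge2$, both statements also hold for the class of all $h$-local profit functions.*

The proof and its consequences are organized as follows.

- In Section 4, we reduce the Lagrangian form of the problem to prize-collecting Steiner tree.
- In Section 5, we derive the algorithms. With [5], the ratio at $t=1$ is $0.459$. For $t\ge2\sqrt2-1$, it is $1-e^{-t}-\epsilon$, which is optimal even without connectivity. For a strict budget, we obtain $0.18$ for every fixed $h$.
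- In Section 6, we prove the converse, with no complexity assumption. Any ratio above $g(\rho)$ for BCDS, with a strict or an average budget, implies $\rho^*\le\rho$. For example, a ratio of $0.57$ would give a $1.26$-approximation for Steiner tree.

We do not determine the threshold for strict budgets. Unless P = NP, our results place it between $(1-e^{-\rho^*})/(1+2\rho^*)$ and $g(\rho^*)$.

## 2 Preliminaries

All algorithms are deterministic and run in polynomial time, and all fixed parameters are rational. The input graph $G=(V,E)$ is unweighted and, without loss of generality, connected. A vertex set is *connected* if it induces a connected subgraph. We count the empty set as connected, and we write $x^+=\max\{x,0\}$.

**Local Profit Function.** Let $f:2^V\to\mathbb Z_{\ge0}$ be monotone and submodular, with $f(\emptyset)=0$, and given by a value oracle. Write $f(X\mid Y)=f(X\cup Y)-f(Y)$. For an integer $h\ge1$, we call $f$ *$h$-local* if
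$$f(X\cup Y)=f(X)+f(Y)\quad\text{whenever }\operatorname{dist}(X,Y)>h.$$
The domination function $|N[S]|$ is $2$-local. So are its weighted and capacitated variants and the special submodular functions of [11]. Domination within $d$ hops is $2d$-local.

**Budgeted Connected Dominating Set (BCDS).** Given $G$ and $k$, let $\mathrm{Opt}$ be the maximum of $f(S)$ over connected sets with $|S|\le k$. Unless stated otherwise, $f(S)=|N[S]|$. A *$(t,\alpha)$-approximation* returns an explicit probability distribution on connected sets with
$$\mathbb E|S|\le tk\qquad\text{and}\qquad \mathbb Ef(S)\ge\alpha\,\mathrm{Opt}.$$
A *strict* $\alpha$-approximation returns a single connected set with $|S|\le k$ and $f(S)\ge\alpha\,\mathrm{Opt}$.

**Densest Connected Neighborhood (DCN).** Given $G$ and a root $r$, find a connected set $S\ni r$ that maximizes $f(S)/|S|$.

**Prize-Collecting Steiner Tree.** We are given a connected graph with a root $r$, edge costs $c\ge0$ and vertex prizes $\pi\ge0$. A tree is *rooted* if it contains $r$. An algorithm is *$\rho$-LMP* if it returns a rooted tree $T$ with
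$$\pi(T)-c(T)\ \ge\ \pi(T^*)-\rho\,c(T^*)\quad\text{for every rooted tree }T^*.$$
This is the usual LMP guarantee with rescaled prizes. Let $\rho^*$ be the infimum of those $\rho\ge1$ for which such an algorithm exists. Placing huge prizes on the terminals turns a $\rho$-LMP algorithm into a $\rho$-approximation for Steiner tree.

**Theorem 2.1 ([6, 5, 2]).** *There is a $2$-LMP algorithm, and $\rho^*\le2\sqrt2-1$. Unless P = NP, $\rho^*\ge96/95$.*

**Theorem 2.2 ([3, 4]).** *For each $\eta>0$, there is a polynomial time reduction from a SAT formula to a family of subsets of a universe $U$ and an integer $\kappa$, with the following properties. If the formula is satisfiable, then $\kappa$ of the sets cover $U$. Otherwise,*
$$\text{for every }\ell,\text{ any }\ell\text{ sets cover at most }(1-e^{-\ell/\kappa}+\eta)|U|\text{ elements.}\tag{1}$$

In [4] the bound is stated with $(1-1/\kappa)^\ell$, for $\ell$ up to any constant multiple of $\kappa$. Our form follows because instances with bounded $\kappa$ can be decided by brute force, and (1) is trivial when $e^{-\ell/\kappa}\le\eta$. We may assume that every element lies in some set. Taking disjoint copies preserves (1) by concavity, so we may also take $\kappa$ to be a multiple of any constant.

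We use two folklore facts.

**Lemma 2.3.** *For every $S\subseteq V$, there are weights $a\ge0$ on $S$ with $a(S)=f(S)$ and $a(X)\le f(X)$ for all $X\subseteq S$.*

*Proof.* Order $S$, give each vertex its marginal profit over its predecessors, and apply submodularity. ∎

**Lemma 2.4.** *A tree with at least $s$ edges can be partitioned into edge-disjoint subtrees, each with between $s$ and $3s$ edges.*

*Proof.* Root the tree. While it has more than $3s$ edges, take a lowest vertex with at least $s$ edges below it. Each downward branch at this vertex has at most $s$ edges, so some of them together have between $s$ and $2s$ edges. Split these off. ∎

## 3 Shortcomings of Prior Approaches

We keep the greedy profit labeling of [11]. In its original form, it loses in two places even if the Steiner tree problem is solved exactly.

*Connectors.* Each greedily chosen vertex is joined to the optimal solution by a path of its own. This costs a factor of order $h$. We label connected *blocks* of large constant size, so that one path serves a whole block.

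*Unused profit.* The analysis pays for the optimal tree, but uses it only to connect the greedy vertices. Even with free connectors, coverage $1-e^{-t}$ then costs $(1+t)k$. To remove the additive $k$, we must credit the profit along the connections. Different connections may claim the same profit, so this credit could be fictitious. But two connections that share profit lie close together, and then part of one can be replaced by a shortcut.

A related device, a metric adjusted by labels, appears in [5]. The choice of scale by averaging is standard; see [14] for a recent use.

## 4 Lagrangian Connected Domination

**Theorem 4.1.** *Suppose that a $\rho$-LMP algorithm exists. Fix $h$, $t\ge\rho$ and $\epsilon\in(0,1]$, and put $\theta=1-e^{-t}$. Given an $h$-local $f$, a root $r$ and a rational $\lambda>0$, we can find a connected set $S\ni r$ such that*
$$f(S)-\lambda|S|\ \ge\ (\theta-\epsilon)f(S^*)-(t+\epsilon)\lambda|S^*|$$
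*for every connected set $S^*\ni r$.*

### 4.1 Algorithm

Let $M=\lceil70t/\epsilon\rceil$, $m=\lceil1/\epsilon\rceil$ and $q_i=hM^{2i}$ for $1\le i\le m+1$. At *scale* $i\le m$ we put
$$q=q_i,\qquad J=Mq,\qquad s=M^2q=q_{i+1}.$$

A *cell* is a nonempty connected set of at most $4q$ vertices. A *block* is a nonempty connected set of at most $4s$ vertices. A *route* is a sequence $R=(Q_1,\dots,Q_\ell)$ of at most $M+1$ cells in which consecutive cells intersect. Its *deficit* is
$$\operatorname{def}(R)=\max_{I\subseteq\{1,\dots,\ell\}}\Big(\lambda\sum_{j\in I}|Q_j|-f\Big(\bigcup_{j\in I}Q_j\Big)\Big)\ \ge0.$$
We maximize over $I$ because shortcuts may leave us with only part of the route.

---

**Algorithm 4.1. Greedy Block Labeling at Scale $i$.**

**Input:** $G$, $f$, $r$ and $\lambda$. **Output:** A connected set containing $r$.

1. Set $D=\emptyset$. The *density* of a block $B$ is $f(B\mid D)/(|B|+J)$. While some block has density above $\lambda$, choose a block $B$ of maximum density $d_B$, label it with $p(B)=f(B\mid D)$, and add its vertices to $D$.
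2. Build a graph $H$ as follows.
   - It contains the vertices of $V$, with prize $0$.
   - For each chosen block $B$, it has a vertex $z_B$ with prize $p(B)-\lambda|B|$, joined to every vertex of $B$ at cost $11\lambda q$.
   - For each route $R$, every vertex of the first cell is joined to every vertex of the last cell at cost $11\lambda q+\operatorname{def}(R)$.
3. Run the $\rho$-LMP algorithm on $H$ with root $r$, obtaining a tree $T$.
4. Convert $T$ into a connected set using Lemma 4.2.

---

We run this at all $m$ scales. We also enumerate the connected sets that contain $r$ and have at most $q_{m+1}$ vertices. Among all these candidates, we return one that maximizes $f(S)-\lambda|S|$. Blocks and routes have constant size, so the running time is polynomial. Its exponent, $h(2t/\epsilon)^{O(1/\epsilon)}$, is large.

### 4.2 Analysis

We first show that the credit given in $H$ can be collected in $G$.

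**Lemma 4.2.** *From a rooted tree $T$ of $H$, we can compute a connected set $S\ni r$ with $f(S)-\lambda|S|\ge\pi(T)-c(T)-\lambda$.*

*Proof.* Suppose that $T$ has $n_T$ edges. Initially, $S$ is the union of $V(T)\cap V$ and the blocks $B$ with $z_B\in T$. By submodularity, the profit of a union of chosen blocks is at least the sum of their labels. Hence
$$f(S)-\lambda|S|\ge\pi(T)-\lambda(n_T+1),$$
and $G[S]$ has at most $n_T+1$ components.

We process the route edges of $T$ one at a time. Let $uv$ be such an edge, with route $R=(Q_1,\dots,Q_\ell)$, where $u\in Q_1$ and $v\in Q_\ell$. Put $Q_0=\{u\}$ and $Q_{\ell+1}=\{v\}$. Let $S^\circ$ be the set $S$ just before this edge is processed. Call an index $j$ *near* if $\operatorname{dist}(Q_j,S^\circ)\le h$, and *far* otherwise. For each near $j$, fix a vertex $x_j\in S^\circ$ within distance $h$ of $Q_j$, taking $x_0=u$ and $x_{\ell+1}=v$.

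Consider in order the pairs $j<j'$ of near indices with no near index between them. If $x_j$ and $x_{j'}$ currently lie in different components of $G[S]$, we make a *purchase*. It adds the cells $Q_j,\dots,Q_{j'}$, together with shortest paths from $x_j$ to $Q_j$ and from $x_{j'}$ to $Q_{j'}$. After all pairs have been considered, $u$ and $v$ lie in one component.

Let $I$ be the set of far indices whose cells were added. Their union is at distance more than $h$ from $S^\circ$. By locality and monotonicity, the profit has grown by at least $f(\bigcup_{j\in I}Q_j)$. Apart from these cells, each purchase adds at most $8q+2h\le10q$ vertices. So processing $uv$ lowers $f(S)-\lambda|S|$ by at most $\operatorname{def}(R)$ plus $10\lambda q$ per purchase.

Every purchase adds a connected set that joins two components. There are therefore at most $n_T$ purchases over all edges. The final set is connected because $T$ is, and
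$$f(S)-\lambda|S|\ \ge\ \pi(T)-\lambda(n_T+1)-10\lambda qn_T-\sum_R\operatorname{def}(R)\ \ge\ \pi(T)-c(T)-\lambda,$$
where the sum runs over the route edges of $T$. ∎

It remains to exhibit a good tree in $H$ at some scale.

**Notation.** Fix $S^*$. If $|S^*|\le q_{m+1}$, then $S^*$ is itself a candidate and Theorem 4.1 holds. Otherwise, fix a spanning tree of $G[S^*]$. Take the weights of Lemma 2.3 and move the weight of each vertex to one incident tree edge. Every set $X$ of tree edges then satisfies $a(X)\le f(V(X))$, and the total weight is $f(S^*)$.

For each $i\le m+1$, Lemma 2.4 gives a partition $\mathcal P_i$ of the tree into *chunks* with between $q_i$ and $3q_i$ edges. We write $|X|$ for the number of edges of a chunk. At scale $i$, the chunks of $\mathcal P_i$ span cells and those of $\mathcal P_{i+1}$ span blocks. Let $\mathcal B$ be the set of blocks chosen at this scale that lie within distance $h$ of $S^*$.

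**Lemma 4.3.** *Let $Y\subseteq S^*$ be a union of blocks $Y_1,Y_2,\dots$, and let $W=\sum_j(|Y_j|+J)$. Then*
$$\sum_{B\in\mathcal B}\big(\pi(z_B)-\lambda J\big)\ \ge\ \theta f(Y)-t\lambda W.$$

*Proof.* Fix $\tau\ge\lambda$. By submodularity, the densities $d_B$ do not increase over time. So the chosen blocks with $d_B>\tau$ form a prefix of the greedy sequence. Let $D_\tau$ be their union. At the end of this prefix, no block has density above $\tau$. Hence
$$f(Y\mid D_\tau)\le\sum_jf(Y_j\mid D_\tau)\le\tau W.$$

Let $p_\tau$ be the total label of the blocks of the prefix that belong to $\mathcal B$, and let $D'$ be the union of its other blocks. The labels of the prefix sum to $f(D_\tau)$, so $f(D_\tau)\le p_\tau+f(D')$. By locality, $f(Y\cup D_\tau)\ge f(Y)+f(D')$. Together these give $p_\tau\ge f(Y)-\tau W$.

Each chosen block satisfies
$$\pi(z_B)-\lambda J=p(B)\Big(1-\frac{\lambda}{d_B}\Big)=p(B)\int_\lambda^{d_B}\frac{\lambda\,d\tau}{\tau^2}.$$
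Summing over $\mathcal B$ and using $p_\tau\ge0$, the left side of the lemma equals
$$\int_\lambda^\infty p_\tau\frac{\lambda\,d\tau}{\tau^2}\ \ge\ \int_\lambda^{\lambda e^t}\big(f(Y)-\tau W\big)\frac{\lambda\,d\tau}{\tau^2}\ =\ \theta f(Y)-t\lambda W.\qquad∎$$

**Lemma 4.4.** *$H$ has a rooted tree $T^*$ that contains $z_B$ for every $B\in\mathcal B$ and satisfies*
$$c(T^*)\ \le\ \sum_{X\in\mathcal P_i}\big(\lambda|X|-a(X)\big)^++68\lambda q|\mathcal B|+\frac{20\lambda|S^*|}M.$$

*Proof.* Mark one chunk of $\mathcal P_i$ that contains $r$. For each $B\in\mathcal B$, mark one chunk within distance $h$ of $B$. Choose a representative vertex in every chunk, using $r$ for the first marked chunk.

The graph on $\mathcal P_i$ in which two chunks are adjacent if they share a vertex is connected. Take a minimal tree in it that contains the marked chunks. Its leaves are marked, so cutting it at the marked and branching nodes gives at most $2|\mathcal B|$ paths. Cut these further into paths of at most $M$ edges. We obtain at most $2|\mathcal B|+|\mathcal P_i|/M$ paths, with disjoint interiors.

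Each path is a route, and we use it to join the representatives of its end chunks. The profit of a union of distinct chunks is at least their total weight. So the deficit of the route is at most the sum of $(\lambda(|X|+1)-a(X))^+$ over its chunks. The two end chunks contribute at most $8\lambda q$. These edges therefore cost at most
$$\sum_{X\in\mathcal P_i}\big(\lambda|X|-a(X)\big)^++\lambda|\mathcal P_i|+19\lambda q\Big(2|\mathcal B|+\frac{|\mathcal P_i|}M\Big).$$

For $B\in\mathcal B$, its marked chunk and a shortest path from that chunk to $B$ form a route of two cells. This joins the representative to a vertex of $B$ at cost at most $19\lambda q$. Reaching $z_B$ costs a further $11\lambda q$. The lemma follows from $|\mathcal P_i|\le|S^*|/q$ and $q\ge M$. ∎

*Proof of Theorem 4.1.* Define the *surplus* of the partition $\mathcal P_i$ as
$$\sigma_i=\sum_{X\in\mathcal P_i}\big(\theta a(X)-t\lambda|X|\big)^+.$$
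All these numbers lie in $[0,f(S^*)]$, so some $i\le m$ has $\sigma_i-\sigma_{i+1}\le\epsilon f(S^*)$. We work at this scale, with the tree $T^*$ of Lemma 4.4.

Apply Lemma 4.3 to the chunks of $\mathcal P_{i+1}$ that contribute to $\sigma_{i+1}$. There are at most $|S^*|/s$ of them, and $(J+1)/s\le2/M$. Hence
$$\pi(T^*)\ \ge\ \sigma_{i+1}+\lambda J|\mathcal B|-\frac{2t\lambda|S^*|}M.\tag2$$
Since $t\ge1\ge\theta$ and $(-x)^+=x^+-x$, we also have
$$t\sum_{X\in\mathcal P_i}\big(\lambda|X|-a(X)\big)^+\le\sum_{X\in\mathcal P_i}\big(t\lambda|X|-\theta a(X)\big)^+=\sigma_i-\theta f(S^*)+t\lambda(|S^*|-1).\tag3$$
Combine (2), (3) and Lemma 4.4, using $\rho\le t$ and $J\ge68tq$. We get
$$\pi(T^*)-\rho c(T^*)\ \ge\ (\theta-\epsilon)f(S^*)-t\lambda(|S^*|-1)-\frac{22t\lambda|S^*|}M.$$
The tree of Step 3 has $\pi(T)-c(T)$ at least this large, and Lemma 4.2 loses a further $\lambda\le t\lambda$. Since $22t/M\le\epsilon$, the theorem follows. ∎

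## 5 Budgeted Connected Dominating Set

Throughout this section, $h$ and a small $\epsilon>0$ are fixed, $f$ is $h$-local, and a $\rho$-LMP algorithm is available. Let $\mu=\max_vf(\{v\})$, which we may assume is positive. Then $\mu\le\mathrm{Opt}\le k\mu$.

### 5.1 Average Budgets

**Theorem 5.1.** *For every fixed $t>0$, there is a $(t,\ \min\{1-e^{-t},t\,g(\rho)\}-4\epsilon)$-approximation for BCDS whose output is supported on at most two sets. There is also a $(g(\rho)-O(\epsilon))$-approximation for DCN.*

*Proof.* Suppose first that $t\ge\rho$, so that the minimum is $\theta=1-e^{-t}$. Apply Theorem 4.1 for every root and every positive multiple $\lambda\le2\mu$ of $\epsilon\mu/(tk)$. Let $\mathcal F$ consist of the outputs and the empty set. The best distribution on $\mathcal F$ with $\mathbb E|S|\le tk$ solves a linear program with two constraints, so two sets suffice. By duality, its value is
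$$\min_{\lambda\ge0}\ \max_{S\in\mathcal F}\ \big(f(S)-\lambda|S|+\lambda tk\big).$$

If $\lambda\ge\mathrm{Opt}/(tk)$, the empty set gives at least $\mathrm{Opt}$. Otherwise, we tried some $\lambda'\in[\lambda,\lambda+\epsilon\,\mathrm{Opt}/(tk)]$ with a root in the optimal set. Its output gives at least
$$(\theta-\epsilon)\mathrm{Opt}-(\lambda'-\lambda)tk-\epsilon\lambda'k\ \ge\ (\theta-4\epsilon)\mathrm{Opt}.$$

If $t<\rho$, take the distribution for average size $\rho k$ with probability $t/\rho$, and the empty set otherwise. The same linear program reduces the support to two sets.

For DCN, let $d^*>0$ be the optimal density, so that $\mu/|V|\le d^*\le\mu$. Use Theorem 4.1 with $t=\rho$. Every $\lambda\le d^*(1-e^{-\rho}-\epsilon)/(\rho+\epsilon)$ gives a set with $f(S)\ge\lambda|S|$. It suffices to try powers of $1+\epsilon$ for $\lambda$. ∎

### 5.2 Strict Budgets

**Theorem 5.2.** *There is a strict $\big(\frac{1-e^{-\rho}}{1+2\rho}-O(\epsilon)\big)$-approximation for BCDS. In particular, there is a strict $0.18$-approximation for every fixed $h$.*

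*Proof.* Put $\gamma=(1-e^{-\rho}-\epsilon)/(1+2\rho+2\epsilon)$. By trying all roots and polynomially many values of $\lambda$, we may assume that $r$ lies in the optimal set and
$$2\gamma(1-\epsilon)\mathrm{Opt}\ \le\ \lambda k\ \le\ 2\gamma\,\mathrm{Opt}.$$
Theorem 4.1 with $t=\rho$ gives a connected set with $f(S)\ge\gamma\,\mathrm{Opt}+\lambda|S|$. If $|S|\le k$, we return it.

Otherwise, list an Euler tour of a doubled spanning tree of $G[S]$ as a cyclic sequence of $2(|S|-1)$ vertices. Any $k$ consecutive entries form a connected set. A random such window contains each vertex with probability at least $k/(2|S|)$. By Lemma 2.3, the best window has profit at least
$$\frac{k\,f(S)}{2|S|}\ \ge\ \frac{\lambda k}2\ \ge\ (1-\epsilon)\gamma\,\mathrm{Opt}.$$
The numerical bound follows from Theorem 2.1. ∎

## 6 From Connected Domination to Steiner Tree

**Theorem 6.1.** *Let $\rho\ge1$. Suppose that, for the domination function, BCDS has a $(t,\alpha)$-approximation with $\alpha>t\,g(\rho)$, or DCN has an $\alpha$-approximation with $\alpha>g(\rho)$. Then $\rho^*\le\rho$.*

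We first bring prize-collecting instances into a normal form. We then compose an instance with itself and attach a coverage instance to each unit of prize. To beat $g(\rho)$, an algorithm must do well on the tree or on one of the coverage instances. Finally, we let the coverage instances encode questions about the tree, so that both outcomes help us.

### 6.1 Normalizing the Instance

A *gap instance* is a prize-collecting instance $(H,r,c,\pi)$ together with positive integers $A$ and $P$. Costs are positive integers, prizes are nonnegative integers, and all numbers are written in unary. We require that

- $A\le\frac{11}{12}P$, and every vertex is within distance $4P$ of $r$;
- some rooted tree $T^*$ has $\pi(T^*)=P$ and $\rho\,c(T^*)\le P-A$.

A *solution* is a rooted tree $T$ with $\pi(T)-c(T)\ge A$.

**Lemma 6.2.** *If gap instances can be solved in polynomial time, then $\rho^*\le\rho$.*

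*Proof.* Fix $\delta\in(0,1]$. We give a $\rho(1+6\delta)$-LMP algorithm, which generates several trees and returns one maximizing $\pi-c$. Consider an instance with $n$ vertices, where we may assume $\pi(r)=0$. Fix a rooted tree $T^*$ and put $c^*=c(T^*)$.

*Step 1: a rough solution.* The $2$-LMP algorithm with prizes $\pi/2$ gives a tree $T_0$ with
$$\pi(T_0)-2c(T_0)\ge\pi(T^*)-4c^*.$$
Run it again with prizes $\pi$ outside $T_0$ and zero on $T_0$. This gives a tree $T_1$ with
$$\pi(T_1\setminus T_0)-c(T_1)\ge\pi(T^*\setminus T_0)-2c^*.$$
A spanning tree $T_2$ of their union satisfies
$$\pi(T_2)-c(T_2)\ \ge\ \pi(T^*)+c(T_0)+\pi(T^*\setminus T_0)-6c^*.$$
So $T_2$ is good enough unless $c(T_0)+\pi(T^*\setminus T_0)<6c^*$, which we now assume.

*Step 2: capping the prizes.* List $T_0$ in preorder as $r=v_0,v_1,v_2,\dots$, and let $d_j$ be the distance from $v_{j-1}$ to $v_j$. Then $\sum_jd_j\le2c(T_0)$. Put $\pi'=\pi$ at $r$ and outside $T_0$, and define in order
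$$\pi'(v_j)=\min\Big\{\pi(v_j),\ \sum_{1\le l\le j}d_l-\sum_{1\le l<j}\pi'(v_l)\Big\}.$$
Then $\pi'(T^*)\le2c(T_0)+\pi(T^*\setminus T_0)\le12c^*$. Call $v_j$ *capped* if $\pi'(v_j)<\pi(v_j)$. The partial sums $\sum_{1\le l\le j}(d_l-\pi'(v_l))$ are nonnegative, and they vanish when $v_j$ is capped.

Any rooted tree $T$ can be extended to contain all capped vertices without lowering $\pi'-c$. To see this, take a maximal run $v_{i+1},v_{i+2},\dots$ of consecutive vertices outside $T$, and let $v_j$ be its last capped vertex, if there is one. Joining $v_i,v_{i+1},\dots,v_j$ by shortest paths costs at most
$$\sum_{i<l\le j}d_l\le\sum_{i<l\le j}\pi'(v_l).$$
Do this for every run and take a spanning tree $T'$. Since $T'$ contains all capped vertices,
$$\pi(T')-c(T')\ \ge\ \pi'(T)-c(T)+\pi(T^*)-\pi'(T^*).$$
It therefore suffices to prove the guarantee for $\pi'$.

*Step 3: rounding.* Guess $C\in[c^*,2c^*]$ among the numbers $2^jc(e)$, where $e$ is an edge and $0\le j\le\lceil\log_2n\rceil$. Delete the edges of cost above $C$ and the vertices at distance above $C$ from $r$. With $u=\delta C/n$, put
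$$\hat c=\lfloor c/u\rfloor+1,\qquad\hat\pi=\lfloor\min\{\pi',12C\}/u\rfloor.$$
These numbers are polynomially bounded, so we can also guess $P=\hat\pi(T^*)$ and $A=\lfloor P-\rho\hat c(T^*)\rfloor$. Any tree with $\hat\pi(T)-\hat c(T)\ge A$ satisfies
$$\pi'(T)-c(T)\ \ge\ uA\ \ge\ \pi'(T^*)-\rho c^*-3\rho un\ \ge\ \pi'(T^*)-\rho(1+6\delta)c^*.$$

If $A\le0$, the root alone is such a tree. Otherwise we have a gap instance. Indeed, $P\le12\hat c(T^*)\le12(P-A)$, and all distances from $r$ are at most $C/u+n\le4\hat c(T^*)\le4P$. We run the gap solver, with its time bound enforced, on every guess. ∎

A $\rho$-approximation for $k$-MST solves gap instances, since it can be applied to the rooted quota problem with quota $P$ [9, 5]. Thus $\rho^*$ lies between the approximation thresholds of Steiner tree and $k$-MST.

### 6.2 Amplifying the Gap

Fix a gap instance and a small $\eta>0$. From here on, constants in $O(\cdot)$ depend only on $\rho$. The following composition is in the spirit of the recursive constructions of [10, 8].

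Let $H_0$ be a single root vertex that carries one *site*. To form $H_i$, take a copy of $H$ with costs multiplied by $A^{i-1}$. At each vertex $v$, attach $\pi(v)$ copies of $H_{i-1}$ by identifying their roots with $v$. A vertex may carry several sites. For a tree $F$, let $x(F)$ be the number of sites on it.

Choose a constant $L$ with $4L(11/12)^{L-1}\le\eta$, and put $\Lambda=P^L$. The size and the costs of $H_L$ are polynomial. We have $1\le A^L\le\eta\Lambda$, and every vertex is within distance $4PLA^{L-1}\le\eta\Lambda$ of the root.

**Lemma 6.3.** *(a) $H_L$ has a rooted tree with $\Lambda$ sites and cost at most $\Lambda/\rho$.*

*(b) From a rooted tree $F$ of $H_L$ with $x(F)-c(F)>A^L$, we can compute a solution of the gap instance.*

*Proof.* (a) Use $T^*$ in every copy that is reached. In $H_i$ this collects $P^i$ sites. By induction, its cost is at most
$$A^{i-1}\frac{P-A}\rho+P\,\frac{P^{i-1}-A^{i-1}}\rho=\frac{P^i-A^i}\rho.$$

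(b) We argue by induction for $H_i$, with threshold $A^i$. No tree exceeds the threshold when $i=0$. For $i\ge1$, let $T$ be the part of $F$ in the top copy of $H$. If $F$ exceeds the threshold $A^{i-1}$ within a copy of $H_{i-1}$ attached to $T$, we recurse. Otherwise,
$$A^i<x(F)-c(F)\le A^{i-1}\big(\pi(T)-c(T)\big),$$
where $c(T)$ is measured in $H$. So $T$ is a solution. ∎

### 6.3 Attaching the Coverage Instances

Put $\beta=e^\rho-1-\rho\ge e-2$. The tangent to the concave function $1-e^{-y}$ at $y=\rho$ gives
$$1-e^{-y}\le e^{-\rho}(\beta+y).\tag4$$

Let $\psi$ be a formula, and apply Theorem 2.2 to it. Fix a rational $\beta'\in[\beta,\beta+\eta]$. We may assume that $b=\beta'\kappa$ is an integer. Build a graph $G_\psi$ from $H_L$ as follows.

- Replace each edge of cost $w$ by a path with $bw$ edges.
- Give each site its own *gadget*, similar to the one in [13]. It has one *set vertex* for each set, adjacent to the vertex that carries the site. For each element, it has $\nu$ *element vertices*, adjacent to the set vertices of the sets containing that element.

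Let $k=1+\lceil(b/\rho+\kappa)\Lambda\rceil$. Since $\eta\Lambda\ge1$,
$$k\le\Big(\frac{e^\rho-1}\rho+3\eta\Big)\kappa\Lambda.\tag5$$
Let $n_0$ be the number of vertices other than element vertices. We choose $\nu=\lceil(n_0+k)/\eta\rceil$ and write $Z=\nu|U|$. If $\psi$ is satisfiable, then by Lemma 6.3(a), some connected set of at most $k$ vertices contains the root and dominates at least $\Lambda Z$ vertices.

**Lemma 6.4.** *Given a connected set $S$ in $G_\psi$, we can find a solution of the gap instance, or find a subfamily that violates (1), or conclude that*
$$|N[S]|\ \le\ \Big(\big(g(\rho)+O(\eta)\big)\frac{|S|}k+O(\eta)\Big)\Lambda Z.\tag6$$

*Proof.* If $S$ dominates no element vertex, then (6) holds because $n_0\le\eta Z$. Otherwise, $S$ meets a gadget. Add a shortest path to the root, obtaining a connected set $S'$ with
$$|S'|\le|S|+2+b\eta\Lambda\le|S|+O(\eta)\kappa\Lambda.$$

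Consider the vertices of $H_L$ in $S'$, together with the edges of $H_L$ whose whole paths lie in $S'$. Gadgets hang from cut vertices, so this graph is connected. Let $F$ be a spanning tree of it, and let $x=x(F)$. By Lemma 6.3(b), either we find a solution or $x\le c(F)+\eta\Lambda$. Assume the latter.

Let $\ell_j$ be the number of set vertices of $S'$ in the gadget of the $j$th site of $F$. No other gadget meets $S'$. Since $b\,c(F)+\sum_j\ell_j\le|S'|$ and $\beta\kappa\le b$, we get
$$\beta x+\sum_j\frac{\ell_j}\kappa\ \le\ \frac{|S|}\kappa+O(\eta)\Lambda.\tag7$$

Every element vertex dominated by $S'$ has a neighbor in $S'$, because $S'$ is connected and contains the root. So unless the set vertices in some gadget violate (1), inequalities (4) and (7) give
$$\frac{|N[S]|}Z\ \le\ \eta+\sum_{j=1}^x\big(1-e^{-\ell_j/\kappa}+\eta\big)\ \le\ \big(e^{-\rho}+O(\eta)\big)\frac{|S|}\kappa+O(\eta)\Lambda.$$
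Now (6) follows from (5) and $e^{-\rho}(e^\rho-1)/\rho=g(\rho)$. ∎

*Proof of Theorem 6.1.* We claim that, if $\eta$ is small enough and $\psi$ is satisfiable, the assumed algorithm yields a connected set of $G_\psi$ that violates (6).

For BCDS, the output has $\mathbb E|S|\le tk$ and $\mathbb E|N[S]|\ge\alpha\Lambda Z$. Since $\alpha>t\,g(\rho)$, some set in its support violates (6).

For DCN, attach a path of $\lceil\sqrt\eta\,k\rceil$ new vertices to the root, and make its far end the new root. The output has density at least $(\alpha-O(\sqrt\eta))\Lambda Z/k$. This exceeds $2$ because $k\le\eta Z$. So the output consists of the whole path and a connected set $S$ of $G_\psi$, and
$$|N[S]|\ \ge\ \Big(\big(\alpha-O(\sqrt\eta)\big)\Big(\frac{|S|}k+\sqrt\eta\Big)-\eta\Big)\Lambda Z.$$
This violates (6) for small $\eta$, which proves the claim.

Finding a solution of the gap instance is an NP search problem, and a solution exists. It can therefore be found in polynomial time with a SAT oracle, and we simulate that oracle. On a query $\psi$, we run the assumed algorithm as above and apply Lemma 6.4 to each set it yields.

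- If we obtain a solution of the gap instance, we output it and stop.
- If we obtain a violation of (1), then $\psi$ is satisfiable, and we answer yes.
- Otherwise, every set satisfies (6). By the claim, $\psi$ is unsatisfiable, and we answer no.

Either we stop early with a solution, or all our answers are correct and the search produces one. Lemma 6.2 now gives $\rho^*\le\rho$. ∎

*Proof of Theorem 1.1.* The algorithms are those of Theorem 5.1, with $\rho$ tending to $\rho^*$. Since domination is $2$-local, it suffices to prove the upper bounds for domination.

Suppose that $\alpha>t\,g(\rho^*)$ for BCDS, or $\alpha>g(\rho^*)$ for DCN. By Theorem 2.1, $\rho^*>1$. The same strict inequality then holds for some rational $\rho\in[1,\rho^*)$, which contradicts Theorem 6.1.

Finally, suppose that $\alpha>1-e^{-t}$. Take a single site with its gadget, where $\kappa\ge1/\eta$ and $k=\kappa+1$. If $\psi$ is satisfiable, the expected coverage of the output is at least $\alpha Z$. Otherwise, every connected set dominates at most $(1-e^{-|S|/\kappa}+O(\eta))Z$ vertices. By concavity, the expected coverage is then at most $(1-e^{-t}+O(\eta))Z$. For small $\eta$, the algorithm would decide SAT. ∎

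## 7 Conclusion and Future Work

Under an average budget, the approximability of connected domination is determined by that of prize-collecting Steiner tree, through the function $(1-e^{-\rho})/\rho$. The same threshold holds for all local submodular profits. The main open question is whether $g(\rho^*)$ is also the threshold for a strict budget. That would require meeting the budget exactly without losing part of a Lagrangian guarantee, and the reduction from $k$-MST in [5] also loses at this step. It would also be interesting to make the exponent of the running time independent of $\epsilon$.
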